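\documentclass[10pt]{amsart}

\usepackage[a4paper, total={6in,8in}]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\abar}{\overline{a}}
\newcommand{\bbar}{\overline{b}}
\newcommand{\intxv}{\int_{xv}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\proofpart}[2]{\par\medskip\noindent\emph{Step #1: #2}\par\nobreak\smallskip}

\DeclareMathOperator{\Div}{div}
\DeclareMathOperator*{\esssup}{ess\,sup}

\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}

\begin{document}

\title[On the massless electron limit]{On the massless electron limit for the Vlasov-Poisson-Landau system with large data}
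\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider a plasma of collisionless ions and of electrons subject to Coulomb collisions, in the limit where the mass ratio tends to zero.
For all renormalized solutions with bounded energy and entropy, we show that the electrons asymptotically obey the Maxwell-Boltzmann relation.
If the electrons start at equilibrium, these solutions converge strongly to the solution of the ionic Vlasov-Poisson system with self-consistent temperature, for as long as the latter is Lipschitz.
This justifies, with no smallness condition and no regularity assumption on the two-species solutions, the limit obtained conditionally by Bardos, Golse, Nguyen and Sentis.

The proof applies the compactness method of the semi-classical limit for the Landau-Fermi-Dirac equation to a diagonal sequence of short time windows.
The temperature is then identified from the energy and entropy inequalities alone.
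\end{abstract}

\maketitle

\section{Introduction}

In 1929, Tonks and Langmuir \cite{tonks-langmuir} described the slow oscillations of a plasma by supposing that the electrons, being much lighter than the ions, are at each instant in thermal equilibrium with the electric potential $\phi$.
Their density is then given by the \emph{Maxwell-Boltzmann relation}
\begin{equation}
	\label{eq:mb}
	\rho = \frac{e^{\phi/\theta}}{\int e^{\phi/\theta}\,dx},
\end{equation}
where $\theta$ is the electron temperature.
This relation underlies the usual theories of ion acoustic waves and of plasma sheaths, and one would like to deduce it from a model in which the electrons have their own dynamics.

Let $F(t,x,v)$ and $f(t,x,v)$ be the distributions of the ions and of the electrons, with $x \in \T^3 = \R^3/\mathbb{Z}^3$ and $v \in \R^3$.
If time is measured on the scale of the ions, and the velocity of each species on its own thermal scale, the model reads
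\begin{align}
	\label{eq:ions}
	&\partial_t F + v \cdot \nabla_x F - \nabla_x \phi \cdot \nabla_v F = 0, \\
	\label{eq:electrons}
	&\varepsilon\, \partial_t f + v \cdot \nabla_x f + \nabla_x \phi \cdot \nabla_v f = \kappa \Div_v J, \\
	\label{eq:poisson}
	&-\Delta_x \phi = n - \rho, \qquad n = \int F\,dv, \qquad \rho = \int f\,dv, \qquad \int \phi\,dx = 0.
\end{align}
Here $\varepsilon^2$ is the ratio of the electron mass to the ion mass and $1/\kappa$ is the mean free path.
Writing $f_* = f(t,x,v_*)$, the collisional flux is
\begin{equation}
	\label{eq:flux}
	J = \int a(v-v_*) \big( f_* \nabla_v f - f \nabla_{v_*} f_* \big)\,dv_* + Z\, n\, a(v) \nabla_v f,
	\qquad
	a(z) = \frac{1}{|z|}\left( I - \frac{z \otimes z}{|z|^2} \right).
\end{equation}
The first term gives the Landau operator with Coulomb potential.
The second gives the Lorentz operator, which describes the deflection of electrons by ions to leading order in the mass ratio.
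The constant $Z \geq 0$ is fixed, and $Z = 0$ is allowed.

An electron crosses the domain in a time of order $\varepsilon$ and collides in a time of order $\varepsilon/\kappa$.
When $\kappa$ is large, heat diffuses across the domain in a time of order $\varepsilon\kappa$.
One therefore expects the electrons to be in global equilibrium when
\begin{equation}
	\label{eq:regime}
	\varepsilon/\kappa \to 0
	\quad\text{and}\quad
	\varepsilon\kappa \to 0.
\end{equation}
The formal limit is the \emph{ionic Vlasov-Poisson system}
\begin{equation}
	\label{eq:limit}
	\begin{cases}
		\displaystyle
		\partial_t \bar F + v \cdot \nabla_x \bar F - \nabla_x \bar\phi \cdot \nabla_v \bar F = 0, \\[4pt]
		\displaystyle
		-\Delta_x \bar\phi = \bar n - \bar\rho, \qquad
		\bar n = \int \bar F\,dv, \qquad
		\bar\rho = \frac{e^{\bar\phi/\bar\theta}}{\int e^{\bar\phi/\bar\theta}\,dx}, \\[10pt]
		\displaystyle
		\frac12 \iint |v|^2 \bar F\,dxdv + \frac12 \int |\nabla_x \bar\phi|^2\,dx + \frac32\, \bar\theta(t) = \bar\cE,
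	\end{cases}
\end{equation}
in which the temperature $\bar\theta(t)$ is determined by the constant total energy $\bar\cE$.

With a prescribed temperature, the first two lines of \eqref{eq:limit} were studied by Bouchut \cite{bouchut}, who constructed weak solutions, and by Griffin-Pickering and Iacobelli \cite{gpi}, who proved global well-posedness on $\T^3$.
Much less is known about the derivation of this model from a kinetic description of both species, a problem discussed in the survey \cite{gpi-survey}.
Herda \cite{herda} treated a linear Fokker-Planck operator, for which the temperature is imposed by a thermal bath.
The corresponding limit for fluid models is due to Grenier, Guo, Pausader and Suzuki \cite{ggps}.

For nonlinear collisions that conserve energy, the problem was formulated by Bardos, Golse, Nguyen and Sentis \cite{bgns}, with collisionless ions, electron-electron collisions and bounded $\kappa$.
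They derived \eqref{eq:limit} under the assumption that the two-species solutions are sufficiently regular and converge, and they studied the global Cauchy problem for the limit system.
More recently, Flynn and Guo \cite{flynn-guo} proved the massless electron limit at $\kappa = 1$ for smooth solutions in a perturbative regime.
Their model also retains the collision terms in the equation for the ions, which are absent in \cite{bgns} and here.

For large data, the only global solutions available for Landau-type equations are the renormalized solutions with defect measure of Lions \cite{lions} and Villani \cite{villani}.
They are not known to conserve energy, and it has been conjectured that they are not unique \cite{ggn}.
Sampaio \cite{sampaio} showed that a singular limit, in his case the semi-classical one, can nevertheless be carried out in this class.
He works with the renormalized equation along a diagonal sequence, and obtains strong compactness from velocity averaging and from an ellipticity estimate that holds only away from vacuum.

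In this article, we use this method to justify \eqref{eq:mb} and \eqref{eq:limit} for renormalized solutions, in the whole range \eqref{eq:regime}.
As far as we know, this is the first derivation of the ionic Vlasov-Poisson system from a model with nonlinear collisions that is neither conditional nor perturbative.

\section{Preliminaries and main result}

We write $\intxv$ for the integral over $\T^3 \times \R^3$, $\int_x$ for the integral over $\T^3$, and $B_R$ for the ball of radius $R$ in $\R^3_v$.
The energy, the entropy and the relative entropy are
\[
	\cE(F,f) = \frac12 \intxv |v|^2 (F+f) + \frac12 \int_x |\nabla_x \phi|^2,
	\qquad
	H(f) = \intxv f \log f,
	\qquad
	H(f|g) = \intxv f \log \frac{f}{g}.
\]
The entropy dissipation is the function of $(t,x)$ given by $D = D_1 + D_2$, where
\[
	D_1 = \frac12 \iint |\Xi|^2\,dvdv_*,
	\qquad
	D_2 = 4 Z n \int a(v) \nabla_v \sqrt{f} \cdot \nabla_v \sqrt{f}\,dv,
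\]
and
\[
	\Xi = 2 \sqrt{a(v-v_*)} \left( \sqrt{f_*}\, \nabla_v \sqrt{f} - \sqrt{f}\, \nabla_{v_*} \sqrt{f_*} \right).
\]
Formally, $\cE$ is conserved and $\frac{d}{dt} H(f) = -\frac{\kappa}{\varepsilon} \int_x D$.
We consider nonnegative initial data such that, for a fixed constant $C_0$,
\begin{equation}
	\label{eq:data}
	\intxv F_0 = \intxv f_0 = 1, \qquad
	F_0 \leq C_0, \qquad
	\cE(F_0,f_0) \leq C_0, \qquad
	H(f_0) \leq C_0.
\end{equation}
The next definition lists the properties of renormalized solutions that we will use.

\begin{definition}
	\label{def:solution}
	Let $T > 0$ and $\beta(y) = y/(1+y)$.
	A pair of nonnegative functions $F \in C([0,T]; L^1(\T^3\times\R^3))$ and $f \in L^\infty((0,T); L^1(\T^3\times\R^3))$ is a renormalized solution with defect measure of \eqref{eq:ions}--\eqref{eq:poisson}, with data $(F_0,f_0)$, if the following hold.

	1) Equation for the ions: $F$ solves \eqref{eq:ions} in the sense of distributions, $F(0) = F_0$, and $F \leq \|F_0\|_{L^\infty}$.

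	2) Mass and energy: for almost every $t$,
	\[
		\intxv F(t) = \intxv f(t) = 1, \qquad \cE(F(t),f(t)) \leq \cE(F_0,f_0).
	\]

	3) Entropy inequality: $\sqrt{f(t,x,\cdot)} \in H^1_{loc}(\R^3)$ for almost every $(t,x)$, and, for almost every $t$,
	\[
		H(f(t)) + \frac{\kappa}{\varepsilon} \int_0^t \int_x D \leq H(f_0).
	\]

	4) Equation for the electrons: there is a nonnegative Radon measure $\mu$ such that
	\begin{equation}
		\label{eq:renormalized}
		\varepsilon\, \partial_t \beta(f) + v \cdot \nabla_x \beta(f) + \Div_v \big( \beta(f) \nabla_x \phi \big)
		= \kappa \Div_v \big( \beta'(f) J \big) - \kappa \beta''(f) \nabla_v f \cdot J + \mu
	\end{equation}
	in $\mathcal{D}'((0,T) \times \T^3 \times \R^3)$.
\end{definition}

\begin{remark}
	The regularity of $\sqrt f$ in 3) is a consequence of finite mass, energy, entropy and dissipation, by a theorem of Desvillettes \cite{desvillettes-2015}.
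	Lemma \ref{lem:collision} will show that $\beta'(f) J$ and $\beta''(f) \nabla_v f \cdot J$ are locally integrable, and the product rule in $v$ turns the Landau part of \eqref{eq:renormalized} into the expression used in \cite{villani, sampaio}.
	Thus 1)--4) are the properties supplied by the approximation procedure of Lions and Villani.
	We do not repeat that construction, since our results concern every solution, however it is obtained.
	Classical solutions with sufficient decay are included, with $\mu = 0$.
\end{remark}

Given a potential $\phi$, a velocity $u \in \R^3$ and a temperature $\theta > 0$, let
\[
	\cM[\phi,u,\theta](x,v) = \frac{e^{\phi(x)/\theta}}{\int_x e^{\phi/\theta}} \; \frac{e^{-|v-u|^2/2\theta}}{(2\pi\theta)^{3/2}}.
\]
The parameters compatible with \eqref{eq:data} lie in the compact set
\[
	\cK = \left\{ (u,\theta) : \ \tfrac12 |u|^2 + \tfrac32 \theta \leq C_0, \quad -\tfrac32 \log (2\pi e \theta) \leq C_0 \right\}.
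\]
We measure the failure of the Maxwell-Boltzmann relation by
\begin{equation}
	\label{eq:remainder}
	\cR(t) = \min_{(u,\theta) \in \cK} \big\| f(t) - \cM[\phi(t),u,\theta] \big\|_{L^1(\T^3\times\R^3)} \in [0,2].
\end{equation}
This is well defined, because $\phi$ is bounded from above (Lemma \ref{lem:bounds}).
Our first result holds for arbitrary data.

\begin{theorem}
	\label{thm:mb}
	Let $\varepsilon_k, \kappa_k > 0$ satisfy \eqref{eq:regime} as $k \to \infty$.
	For each $k$, let $(F^k,f^k)$ be a renormalized solution with defect measure on $[0,T]$, with parameters $(\varepsilon_k,\kappa_k)$ and data $(F_0^k,f_0^k)$ satisfying \eqref{eq:data}.
	Then the corresponding functions \eqref{eq:remainder} satisfy
	\[
		\lim_{k\to\infty} \int_0^T \cR^k(t)\,dt = 0.
	\]
\end{theorem}

Theorem \ref{thm:mb} does not say what the temperature is, nor does it prevent it from oscillating in time.
To identify the limit, we compare with a solution of \eqref{eq:limit}.

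\begin{definition}
	A regular solution of \eqref{eq:limit} on $[0,T]$ is a solution $(\bar F, \bar\phi, \bar\theta)$ whose components are Lipschitz in all their variables, such that $\bar F \geq 0$ has compact support and unit mass, $\int_x \bar\phi = 0$ and $\bar\theta > 0$.
	We associate with it the electron distribution $\bar f = \cM[\bar\phi,0,\bar\theta]$.
\end{definition}

We can now state our main result.

\begin{theorem}
	\label{thm:limit}
	Let $(F^k,f^k)$ be as in Theorem \ref{thm:mb} and let $(\bar F,\bar\phi,\bar\theta)$ be a regular solution of \eqref{eq:limit} on $[0,T]$.
	Define
	\[
		\sigma_k = \| F_0^k - \bar F(0) \|_{L^1} + \big( \cE(F_0^k,f_0^k) - \bar\cE \big)_+ + \big( H(f_0^k) - H(\bar f(0)) \big)_+ .
	\]
	There is a constant $C$, depending only on $C_0$, $Z$, $T$ and the regular solution, such that
	\[
		\limsup_{k\to\infty} \ \esssup_{0<t<T}
		\Big( \| F^k - \bar F \|_{L^1} + H(f^k | \bar f) + \| \nabla_x \phi^k - \nabla_x \bar\phi \|_{L^2}^2 \Big)
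		\leq C \limsup_{k\to\infty} \sigma_k.
	\]
	In particular, if $\sigma_k \to 0$, as is the case when $F^k_0 = \bar F(0)$ and $f^k_0 = \bar f(0)$, then the whole sequence $(F^k,f^k)$ converges to $(\bar F,\bar f)$ in $L^\infty((0,T);L^1)$, and the fields converge in $L^\infty((0,T);L^2)$.
\end{theorem}

\begin{remark}
	The ions may be far from equilibrium, the potential need not be small, and $T$ is any time up to which the regular solution exists.
	The convergence statement does require the electrons to be initially at equilibrium.
	Otherwise there is an initial layer, during which we cannot exclude that a renormalized solution loses energy.
	For such data we obtain Theorem \ref{thm:mb} and the estimate of Theorem \ref{thm:limit}, but we do not identify the temperature.
\end{remark}

The sequence $f^k$ has no evident compactness in time, because of the factor $\varepsilon_k$ in \eqref{eq:renormalized}.
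We therefore cut $(0,T)$ into windows of length $\varepsilon_k$, which produces an array of solutions indexed by $k$ and by the window, and we study its diagonal sequences.

Section \ref{sec:bounds} collects the uniform bounds.
In Section \ref{sec:collision} we show that the whole right-hand side of \eqref{eq:renormalized}, including the defect measure, is small.
In Section \ref{sec:diagonal} we prove that well-chosen diagonals converge strongly to local Maxwellians solving the Vlasov equation.
These are classified in Section \ref{sec:thm1}, which proves Theorem \ref{thm:mb}.
Finally, in Section \ref{sec:thm2} we show that the energy and entropy inequalities enclose the temperature up to an error that is linear in $\|F^k - \bar F\|_{L^1}$, and we deduce Theorem \ref{thm:limit}.

\section{Uniform bounds}
\label{sec:bounds}

From now on, $C$ denotes a constant that depends only on $C_0$, $Z$ and $T$.
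Let $G$ be the Green function of $-\Delta$ on $\T^3$ with zero mean, so that $\phi = G * (n-\rho)$.
Recall that $G$ is bounded from below, that $G \in L^p$ for $p < 3$, and that $\nabla G \in L^1$.
We fix a smooth function $0 \leq \chi \leq 1$, equal to $1$ on $B_1$ and supported in $B_2$, and we set $\chi_R(v) = \chi(v/R)$.

\begin{lemma}
	\label{lem:bounds}
	Let $(F,f)$ be a solution with data satisfying \eqref{eq:data}.
	For almost every $t$,
	\begin{equation}
		\label{eq:bounds}
		\intxv f \big( 1 + |v|^2 + |\log f| \big) \leq C, \qquad
		\phi \leq C, \qquad
		\|\nabla_x \phi\|_{L^2} + \|\nabla_x^2 \phi\|_{L^1} \leq C.
	\end{equation}
	Moreover, for all $t,t' \in [0,T]$,
	\begin{equation}
		\label{eq:slow}
		\|n(t)\|_{L^{5/3}} \leq C, \qquad \| G * n(t) - G * n(t') \|_{L^1} \leq C |t-t'|,
	\end{equation}
	and
	\begin{equation}
		\label{eq:dissipation}
		\int_0^T \int_x D \leq C \varepsilon/\kappa.
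	\end{equation}
\end{lemma}

\begin{proof}
	The entropy of $f$ relative to $\rho\, (2\pi)^{-3/2} e^{-|v|^2/2}$ is nonnegative, so that
	\[
		0 \leq \int_x \rho \log \rho \leq H(f) + \frac12 \intxv |v|^2 f + \frac32 \log 2\pi.
	\]
	Hence $\rho$ is bounded in $L \log L$ and $H(f) \geq -C$, which gives \eqref{eq:dissipation}.
	The negative part of $f \log f$ is at most $|v|^2 f + e^{-|v|^2}$, which gives the first bound in \eqref{eq:bounds}.

	Since $F \leq C_0$, we have $n \leq C (\int |v|^2 F\,dv)^{3/5}$.
	This bounds $n(t)$ in $L^{5/3}$ for almost every $t$, and for every $t$ by continuity.
	It follows that $\phi \leq \|G\|_{L^{5/2}} \|n\|_{L^{5/3}} - \inf G \leq C$.
	The bound on $\nabla_x \phi$ is part of the energy.
	The bound on $\nabla_x^2\phi$ holds because Calder\'on-Zygmund operators map $L \log L(\T^3)$ into $L^1(\T^3)$, see \cite{stein}.

	Next, suppose that $0 \leq g \leq C$ and $\intxv |v|^2 g \leq C$.
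	The integral of $g$ over $B_{2R} \setminus B_R$ is at most $CR^3$ in $L^\infty_x$ and at most $CR^{-2}$ in $L^1_x$, hence at most $CR^{1/2}$ in $L^2_x$.
	Therefore
	\begin{equation}
		\label{eq:cutoff}
		\intxv g\, |\nabla_x \phi|\, |\nabla_v \chi_R| \leq C R^{-1/2}.
	\end{equation}
	We may thus multiply \eqref{eq:ions} by $\chi_R$, integrate in $v$ and let $R \to \infty$.
	This yields $\partial_t n + \Div_x \int vF\,dv = 0$.
	The current is bounded in $L^1_x$ and $\nabla G \in L^1$, so the second bound in \eqref{eq:slow} follows.
\end{proof}

The bound on $\nabla_x^2 \phi$ will allow us to use the following result of DiPerna and Lions \cite{diperna-lions}.

\begin{theorem}
	\label{thm:dl}
	Let $X \in L^1_t W^{1,1}_{loc}$ be a divergence-free vector field.
	If $g \in L^\infty$ and $h \in L^1_{loc}$ satisfy $\partial_t g + \Div (Xg) = h$ in the sense of distributions, then
	$\partial_t \Gamma(g) + \Div (X\Gamma(g)) = \Gamma'(g) h$ for every $\Gamma \in C^1(\R)$.
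\end{theorem}

\section{From the entropy dissipation to the renormalized equation}
\label{sec:collision}

Let $\abar = a *_v f$.
The quadratic term of the renormalized Landau equation is usually estimated by integrating the equation, as in \cite{villani, sampaio}.
Here that would cost a factor $1/\kappa$, so we estimate it at each point $(t,x)$ by means of the dissipation.

\begin{lemma}
	\label{lem:collision}
	For almost every $(t,x)$, we have
	\begin{equation}
		\label{eq:fisher}
		I \equiv \int |\beta''(f)|\, \abar \nabla_v f \cdot \nabla_v f\,dv \leq C (D + \rho)
	\end{equation}
	and, for every $R > 0$,
	\begin{equation}
		\label{eq:collision}
		\int |\beta''(f) \nabla_v f \cdot J|\,dv + \frac1R \int_{B_R} |\beta'(f) J|\,dv
		\leq C \left( D + \sqrt{D (\rho+n)} \right).
	\end{equation}
\end{lemma}

\begin{proof}
	Fix $(t,x)$ such that $\rho$, $n$ and $D$ are finite and $\sqrt f \in H^1_{loc}$.
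	Let $J_1$ and $J_2$ be the two terms of $J$ in \eqref{eq:flux}.
	We will use the elementary relations
	\[
		y |\beta''(y)| = (\beta^2)'(y) \leq 1, \qquad y \beta'(y)^2 \leq 1.
	\]

	\proofpart{I}{Two expressions for the Landau flux.}
	Let $d = \int |\Xi|^2\,dv_*$, so that $\int d\,dv = 2D_1$.
	Since $J_1 = \int \sqrt{f f_*} \sqrt{a(v-v_*)}\, \Xi\,dv_*$, the Cauchy-Schwarz inequality gives
	\begin{equation}
		\label{eq:cs}
		|J_1 \cdot \xi|^2 \leq d\, f\, \abar \xi \cdot \xi \qquad \text{for all } \xi \in \R^3.
	\end{equation}

	On the other hand, let $b(z) = \Div a(z) = -2z/|z|^3$ and $\bbar = b *_v f$.
	Then
	\begin{equation}
		\label{eq:coefficients}
		\Div_v \bbar = -8\pi f, \qquad
		\int_{B_R} |\abar|\,dv \leq C R^2 \rho, \qquad
		\int_{B_R} |\bbar|\,dv \leq C R \rho.
	\end{equation}
	By the Sobolev embedding $f \in L^3_{loc}$, and hence $\bbar \in L^2_{loc}$.
	Inserting $\chi_R(v_*)$ in the integral that defines $J_1$, integrating by parts and letting $R \to \infty$, we find that $J_1 = \abar \nabla_v f - \bbar f$ almost everywhere.

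	\proofpart{II}{The quadratic term.}
	Let $q$ be the integrand in \eqref{eq:fisher}.
	By Step I,
	\[
		q = |\beta''(f)| \nabla_v f \cdot J_1 + \bbar \cdot \nabla_v \big( \beta(f)^2 \big)
		\quad\text{and}\quad
		|\beta''(f) \nabla_v f \cdot J_1| \leq \sqrt{d\, q}.
	\]
	Thus $q \leq d + 2 \bbar \cdot \nabla_v (\beta(f)^2)$.
	The function $\beta(f)^2$ belongs to $H^1_{loc}$ and is bounded by $1$, so we may integrate by parts to obtain
	\[
		\int q \chi_R\,dv \leq 2 D_1 + 16 \pi \rho + 2 \int |\bbar| |\nabla_v \chi_R|\,dv \leq 2D_1 + C\rho.
	\]
	Letting $R \to \infty$ proves \eqref{eq:fisher}.

	\proofpart{III}{The collision terms.}
	From Step II, \eqref{eq:cs} and \eqref{eq:coefficients},
	\[
		\int |\beta''(f) \nabla_v f \cdot J_1|\,dv \leq \sqrt{2 D_1 I},
		\qquad
		\int_{B_R} |\beta'(f) J_1|\,dv \leq \int_{B_R} \sqrt{d\, |\abar|}\,dv \leq C R \sqrt{D_1 \rho}.
	\]
	For the Lorentz flux, we write $\nabla_v f = 2 \sqrt f\, \nabla_v \sqrt f$ and get directly
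	\[
		\int |\beta''(f) \nabla_v f \cdot J_2|\,dv \leq D_2,
		\qquad
		\int_{B_R} |\beta'(f) J_2|\,dv \leq \left( D_2\, Z n \int_{B_R} |a|\,dv \right)^{1/2} \leq C R \sqrt{D_2\, n}.
	\]
	Together with \eqref{eq:fisher}, these four inequalities give \eqref{eq:collision}.
\end{proof}

For an interval $W \subset (0,T)$, we gather all the error terms in the quantity
\[
	\lambda(W) = \int_W \int_x \left( D + \kappa D + \kappa \sqrt{D(\rho+n)} \right) + \mu(W \times \T^3 \times \R^3).
\]

\begin{lemma}
	\label{lem:small}
	We have $\lambda((0,T)) \leq C \left( \varepsilon/\kappa + \varepsilon + \sqrt{\varepsilon\kappa} \right)$.
\end{lemma}

\begin{proof}
	The integral is estimated by \eqref{eq:dissipation} and the Cauchy-Schwarz inequality.
	For the defect measure, we test \eqref{eq:renormalized} against $\zeta(t) \chi_R(v)$, where $\zeta \in C_c^\infty((0,T))$ satisfies $0 \leq \zeta \leq 1$ and $\int |\zeta'| \leq 2$.
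	Using $\beta(f) \leq \min(1,f)$, \eqref{eq:cutoff} and \eqref{eq:collision}, we obtain
	\[
		\int \zeta \chi_R\,d\mu \leq 2\varepsilon + C R^{-1/2} + C (\varepsilon + \sqrt{\varepsilon\kappa}).
	\]
	It remains to let $R \to \infty$ and $\zeta \to 1$.
\end{proof}

\section{Diagonal compactness of time windows}
\label{sec:diagonal}

Let $(F^k,f^k)$ be as in Theorem \ref{thm:mb}.
For each $k$, consider a window $W_k = (t_k, t_k + \varepsilon_k) \subset (0,T)$, and define, for $s \in (0,1)$,
\[
	f_k(s,x,v) = f^k(t_k + \varepsilon_k s, x, v).
\]
The functions $\phi_k$, $\rho_k$, $n_k$, $D_k$ and $I_k$ are defined in the same way.
We write $\Omega = (0,1) \times \T^3$.
This section is devoted to the following result.

\begin{proposition}
	\label{prop:diagonal}
	Suppose that $\lambda^k(W_k)/\varepsilon_k \to 0$.
	Then, along a subsequence, $f_k \to f$ in $L^1(\Omega \times \R^3)$ and $\phi_k \to \phi$ in $L^1(\Omega)$, where $f$ and $\phi$ have the following properties.

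	1) For almost every $s$, the bounds \eqref{eq:bounds} hold, and
	\[
		\intxv f = 1, \qquad \frac12 \intxv |v|^2 f \leq C_0, \qquad H(f) \leq C_0.
	\]

	2) In the sense of distributions on $\Omega \times \R^3$,
	\begin{equation}
		\label{eq:vlasov}
		\partial_s \beta(f) + v \cdot \nabla_x \beta(f) + \Div_v \big( \beta(f) \nabla_x \phi \big) = 0.
	\end{equation}

	3) For almost every $(s,x)$, the function $f(s,x,\cdot)$ is either zero or a Maxwellian.
\end{proposition}

By the hypothesis and Lemma \ref{lem:collision}, we have $D_k \to 0$ in $L^1(\Omega)$, the sequence $I_k$ is bounded in $L^1(\Omega)$, and
\begin{equation}
	\label{eq:rescaled}
	\partial_s \beta(f_k) + v \cdot \nabla_x \beta(f_k) + \Div_v \big( \beta(f_k) \nabla_x \phi_k \big) = \Div_v A_k + \nu_k,
\end{equation}
where $A_k \to 0$ in $L^1(\Omega \times B_R)$ for every $R$, and the measures $\nu_k$ tend to zero in total variation.
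Following \cite{lions, sampaio}, we obtain compactness first in $(s,x)$ and then in $v$.

\subsection{Velocity averaging}

We use the averaging lemma of \cite[Theorem 1.1.8]{bgp}, in the form recalled in \cite{sampaio}.

\begin{theorem}
	\label{thm:averaging}
	Let $g_k$ be bounded in $L^\infty(\Omega \times \R^3)$ and satisfy
	$\partial_s g_k + v \cdot \nabla_x g_k = \Div_v h_k + h_k'$,
	where $h_k$ and $h_k'$ are locally bounded sequences of measures.
	Then, for every $\psi \in C_c^\infty(\R^3)$, the sequence $\int g_k \psi\,dv$ is relatively compact in $L^1(\Omega)$.
\end{theorem}

Since $\nabla_x \phi_k$ is bounded in $L^2$, this applies to $\beta(f_k)$.
We extract a subsequence such that $\beta(f_k)$ converges weakly-* to a function $g \geq 0$, and such that the averages converge almost everywhere for every $\psi$ in a countable subset of $C_c^\infty(\R^3)$ that is dense in $L^1(\R^3)$.
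Then, for almost every $(s,x)$,
\begin{equation}
	\label{eq:pointwise-weak}
	\beta(f_k)(s,x,\cdot) \rightharpoonup g(s,x,\cdot) \quad \text{weakly-* in } L^\infty(\R^3).
\end{equation}

\subsection{Almost everywhere compactness}

The matrices $a *_v f_k$ are not uniformly elliptic.
It is enough that they become elliptic at each point where the limit is not a vacuum.

\begin{lemma}
	\label{lem:strong}
	For every $R > 0$, we have $\beta(f_k) \to g$ in $L^1(\Omega \times B_R)$.
\end{lemma}

\begin{proof}
	Let $\Lambda > 0$.
	We claim that, at every point $(s,x)$ where \eqref{eq:pointwise-weak} holds,
	\begin{equation}
		\label{eq:claim}
		\one_{\{I_k \leq \Lambda\}} \| \beta(f_k) - g \|_{L^1(B_R)} \to 0.
	\end{equation}
	If $g(s,x,\cdot) = 0$, this follows from \eqref{eq:pointwise-weak}, because $\beta(f_k) \geq 0$.

	Otherwise, choose $R'$ such that $\int_{B_{R'}} g\,dv > 0$ and consider the continuous kernel $\tilde a(z) = \min(1,|z|^3)\, a(z)$.
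	In the sense of symmetric matrices,
	\[
		a *_v f_k \geq \tilde a *_v \big( \one_{B_{R'}} \beta(f_k) \big).
	\]
	The right-hand side is equicontinuous, so it converges to $\tilde a *_v (\one_{B_{R'}} g)$ uniformly on the closure of $B_R$.
	This limit is positive definite at every $v$, since for $\xi \neq 0$ the quantity $\tilde a(v-v_*) \xi \cdot \xi$ vanishes only when $v_*$ lies on a line.
	Hence there is a $c > 0$, depending on $(s,x)$, such that the eigenvalues of $a *_v f_k$ on $B_R$ are at least $c$ for all large $k$.
	As $(\beta')^2 \leq |\beta''|$, we deduce that
	\[
		\int_{B_R} |\nabla_v \beta(f_k)|^2\,dv \leq I_k / c,
	\]
	and \eqref{eq:claim} follows from Rellich's theorem and \eqref{eq:pointwise-weak}.

	By dominated convergence, \eqref{eq:claim} also holds in $L^1(\Omega)$.
	The set $\{I_k > \Lambda\}$ has measure at most $\Lambda^{-1} \sup_k \|I_k\|_{L^1}$, so we conclude by letting $\Lambda \to \infty$.
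\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:diagonal}]
	By Lemma \ref{lem:strong}, a subsequence of $f_k$ converges almost everywhere to a function $f$, which is finite by Fatou's lemma.
	The first bound in \eqref{eq:bounds} and Vitali's theorem give convergence in $L^1(\Omega \times \R^3)$.

	By \eqref{eq:slow}, we may suppose that $n^k(t_k) \rightharpoonup n_\infty$ in $L^{5/3}$, and then $G * n_k \to G * n_\infty$ in $L^1(\Omega)$.
	Thus $\phi_k \to \phi = G * (n_\infty - \rho)$ in $L^1(\Omega)$, and $\nabla_x \phi_k \rightharpoonup \nabla_x \phi$ in $L^2(\Omega)$.
	Property 1) follows from lower semicontinuity and the proof of Lemma \ref{lem:bounds}.
	Property 2) follows by passing to the limit in \eqref{eq:rescaled}.

	After a further extraction, at almost every $(s,x)$ we have $f_k \to f$ in $L^1(\R^3)$ and $D_k \to 0$.
	At such a point, the functions
	\[
		h_k(V,z) = \sqrt{f_k(V+z) f_k(V-z)}
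	\]
	converge in $L^2(\R^6)$ to the analogous function $h$ built from $f$.
	With $v = V+z$ and $v_* = V-z$, we have $|z \times \nabla_z h_k| \leq |z|^{3/2} |\Xi_k|$, which tends to zero in $L^2_{loc}$.
	Hence $z \times \nabla_z h = 0$ in the sense of distributions, which means that $h$ is invariant under rotations of $z$.
	In other words, $f(v) f(v_*)$ depends only on $v+v_*$ and $|v-v_*|$.
	It is classical that a nonnegative function with finite mass and energy which has this property is zero or a Maxwellian, see \cite{bgp, villani-review}.
\end{proof}

\section{Proof of Theorem \ref{thm:mb}}
\label{sec:thm1}

\subsection{Maxwellian solutions of the Vlasov equation}

Passing to the limit in time translates and classifying the resulting local Maxwellians is the usual way of studying long time behavior, see \cite{desvillettes-1990, desvillettes-dolbeault}.
For smooth positive solutions, one identifies the powers of $v$ in the equation for $\log f$.
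In our case $\log f$ is not known to be locally integrable, and we will instead read off its coefficients at large velocities.

\begin{proposition}
	\label{prop:classification}
	Let $f$ and $\phi$ satisfy properties 1)--3) of Proposition \ref{prop:diagonal}.
	Then there is a constant pair $(u,\theta) \in \cK$ such that $f(s) = \cM[\phi(s),u,\theta]$ for almost every $s$.
\end{proposition}

\begin{proof}
	For a bounded function $g$, let $\cT g = \partial_s g + v \cdot \nabla_x g + \Div_v (g \nabla_x \phi)$.

	\proofpart{I}{Absence of vacuum.}
	We apply Theorem \ref{thm:dl} to \eqref{eq:vlasov} and take bounded pointwise limits of the functions $\Gamma$.
	This gives
	\begin{equation}
		\label{eq:levels}
		\cT \one_{\{f > y\}} = 0 \qquad \text{for every } y \geq 0.
	\end{equation}
	By property 3), the function $\one_{\{f > 0\}}$ does not depend on $v$.
	Equation \eqref{eq:levels} then shows that its derivatives in $s$ and $x$ vanish.
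	Since $f$ has unit mass, it is equal to $1$.
	Therefore
	\[
		\log f = \alpha + p \cdot v - c |v|^2,
	\]
	where $\alpha$, $p$ and $c > 0$ are measurable functions of $(s,x)$, finite almost everywhere.

	Let $h$ be a smooth function of $v$, let $L > 0$ and let $\gamma(y) = \arctan (y/L)$.
	From the formula
	\[
		\gamma(\log f + h) = -\frac{\pi}{2} + \int_{\R} \gamma'(y + h)\, \one_{\{f > e^y\}}\,dy
	\]
	and from \eqref{eq:levels}, we deduce that
	\begin{equation}
		\label{eq:rule}
		\cT \gamma(\log f + h) = \gamma'(\log f + h)\, \nabla_x \phi \cdot \nabla_v h.
	\end{equation}

	\proofpart{II}{The temperature and the mean velocity are constant.}
	Let $m$ be a continuous function.
	Suppose that the functions $w_R(s,x,\xi)$ are uniformly bounded, converge almost everywhere to $w$ as $R \to \infty$, and satisfy
	\begin{equation}
		\label{eq:large-velocity}
		\partial_s w_R + R\, \xi \cdot \nabla_x w_R + R^{-1} \Div_\xi (w_R \nabla_x \phi) = m(w_R)\, \xi \cdot \nabla_x \phi.
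	\end{equation}
	We claim that $w$ depends only on $\xi$.
	Dividing by $R$ and passing to the limit gives $\xi \cdot \nabla_x w = 0$.
	The Fourier coefficients of $w$ in $x$ thus satisfy $(j \cdot \xi)\, \hat w_j(s,\xi) = 0$, so they vanish almost everywhere for $j \neq 0$, and $w$ is independent of $x$.
	If we now integrate \eqref{eq:large-velocity} in $x$ before passing to the limit, we get
	\[
		\partial_s w = m(w)\, \xi \cdot \int_x \nabla_x \phi = 0,
	\]
	which proves the claim.

	We apply this twice, with $v = R\xi$.
	First, by \eqref{eq:rule} with $h = 0$ and $L = R^2$, the function $w_R = \arctan (R^{-2} \log f(s,x,R\xi))$ satisfies \eqref{eq:large-velocity} with $m = 0$.
	Its limit is $-\arctan (c|\xi|^2)$, so $c$ is constant.

	We may therefore take $h = c|v|^2$ and $L = R$ in \eqref{eq:rule}.
	This shows that $w_R = \arctan (\alpha/R + p \cdot \xi)$ satisfies \eqref{eq:large-velocity} with $m(w) = 2c \cos^2 w$.
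	Its limit is $\arctan (p \cdot \xi)$, so $p$ is constant.

	\proofpart{III}{The density.}
	Finally, take $h = c|v|^2 - p \cdot v$ and let $\alpha_L = L \arctan (\alpha/L)$, with $L \in \mathbb{N}$.
	Both sides of \eqref{eq:rule} are now affine in $v$, and comparing the linear terms gives
	\[
		\nabla_x \alpha_L = \frac{2c\, \nabla_x \phi}{1 + \alpha^2/L^2}.
	\]
	For almost every $s$, it follows that $\nabla_x (\alpha_L - 2c\phi) \to 0$ in $L^2(\T^3)$ as $L \to \infty$, while $\alpha_L \to \alpha$ almost everywhere.
	By the Poincar\'e inequality, $\alpha - 2c\phi$ is independent of $x$.
	As $f(s)$ has unit mass, we conclude that $f(s) = \cM[\phi(s),u,\theta]$, with $\theta = 1/(2c)$ and $u = \theta p$.

	The kinetic energy of this function is $\frac12 |u|^2 + \frac32 \theta$, and its entropy is
	\begin{equation}
		\label{eq:entropy-maxwellian}
		H(f) = \int_x \rho \log \rho - \frac32 \log (2\pi e \theta).
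	\end{equation}
	Since $\int_x \rho \log \rho \geq 0$, property 1) implies that $(u,\theta) \in \cK$.
\end{proof}

\subsection{Choice of the diagonal}

Suppose that Theorem \ref{thm:mb} is false.
Then there are an $\eta > 0$ and a subsequence such that $\int_0^T \cR^k\,dt \geq 2\eta T$.
Note that \eqref{eq:regime} implies $\varepsilon_k \to 0$.
We cut $(0,T)$ into $N_k = \lfloor T/\varepsilon_k \rfloor$ windows of length $\varepsilon_k$ and one shorter interval.

Let $N_k'$ be the number of windows on which the mean value of $\cR^k$ is at least $\eta$.
Since $\cR^k \leq 2$, the sum of the mean values over all the windows is at least $2\eta N_k - 2$ and at most $2N_k' + \eta N_k$.
Hence $N_k' \geq \eta N_k/4$ for large $k$.
Among these $N_k'$ windows there is one, which we call $W_k$, such that
\[
	\lambda^k(W_k) \leq \frac{4}{\eta N_k}\, \lambda^k((0,T)).
\]
By Lemma \ref{lem:small} and \eqref{eq:regime}, we have $\lambda^k(W_k)/\varepsilon_k \to 0$.

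Propositions \ref{prop:diagonal} and \ref{prop:classification} now give a pair $(u,\theta) \in \cK$ such that, along a subsequence, $\phi_k \to \phi$ and $f_k \to \cM[\phi,u,\theta]$ in $L^1$.
The potentials are uniformly bounded from above, and $\int_x e^{\phi_k/\theta} \geq 1$ by Jensen's inequality.
Therefore $\cM[\phi_k,u,\theta] \to \cM[\phi,u,\theta]$ in $L^1$ as well, and
\[
	\eta \leq \frac{1}{\varepsilon_k} \int_{W_k} \cR^k\,dt \leq \big\| f_k - \cM[\phi_k,u,\theta] \big\|_{L^1(\Omega \times \R^3)} \to 0.
\]
This contradiction proves the theorem. \qed

\section{Proof of Theorem \ref{thm:limit}}
\label{sec:thm2}

In this section the constants may also depend on the regular solution.
We drop the index $k$ and write
\[
	\delta(t) = \| F(t) - \bar F(t) \|_{L^1}.
\]

\subsection{Energy and entropy inequalities}

We first observe that the electrons evolve adiabatically in the limit system.

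\begin{lemma}
	\label{lem:adiabatic}
	The entropy $H(\bar f(t))$ is independent of $t$.
\end{lemma}

\begin{proof}
	The first two lines of \eqref{eq:limit} give
	\[
		\frac{d}{dt}\, \frac12 \intxv |v|^2 \bar F = - \int_x \bar\phi\, \partial_t \bar n,
		\qquad
		\frac{d}{dt}\, \frac12 \int_x |\nabla_x \bar\phi|^2 = \int_x \bar\phi\, \partial_t (\bar n - \bar\rho).
	\]
	The third line then gives
	\[
		\frac32\, \bar\theta' = \int_x \bar\phi\, \partial_t \bar\rho = \bar\theta\, \frac{d}{dt} \int_x \bar\rho \log \bar\rho,
	\]
	and the result follows from \eqref{eq:entropy-maxwellian}.
\end{proof}

Next, we use the identity behind the energy-Casimir method \cite{rein}.
Fix a time $t$ at which 2) and 3) of Definition \ref{def:solution} hold.
For a probability density $g$ with finite energy and entropy, set
\[
	U(g) = \frac12 \intxv |v|^2 g + \frac12 \int_x |\nabla_x \phi|^2,
	\qquad
	n_g = -\Delta_x \phi + \int g\,dv,
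\]
where $\phi$ is always the potential of the solution $(F,f)$.
Thus $n_f = n$.
Let also $\bar U = \frac32 \bar\theta + \frac12 \int_x |\nabla_x \bar\phi|^2$.
Since $\bar\theta \log \bar f$ and $\bar\phi - |v|^2/2$ differ by a constant, we have
\begin{align*}
	\bar\theta H(g | \bar f) &= \bar\theta \big( H(g) - H(\bar f) \big) + \intxv \Big( \frac{|v|^2}{2} - \bar\phi \Big) (g - \bar f), \\
	\frac12 \| \nabla_x (\phi - \bar\phi) \|_{L^2}^2 &= \frac12 \| \nabla_x \phi \|_{L^2}^2 - \frac12 \| \nabla_x \bar\phi \|_{L^2}^2 - \int_x \bar\phi\, (n_g - \bar n) + \intxv \bar\phi\, (g - \bar f).
\end{align*}
Adding the two lines gives
\begin{equation}
	\label{eq:casimir}
	\bar\theta H(g | \bar f) + \frac12 \| \nabla_x (\phi - \bar\phi) \|_{L^2}^2
	= U(g) - \bar U + \bar\theta \big( H(g) - H(\bar f) \big) - \int_x \bar\phi\, (n_g - \bar n).
\end{equation}

The energy inequality and the compact support of $\bar F$ imply
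\begin{equation}
	\label{eq:energy-excess}
	U(f) - \bar U \leq \sigma + \frac12 \intxv |v|^2 (\bar F - F)_+ \leq \sigma + C\delta,
\end{equation}
while the entropy inequality and Lemma \ref{lem:adiabatic} imply
\begin{equation}
	\label{eq:entropy-excess}
	H(f) - H(\bar f) \leq \sigma.
\end{equation}
Taking $g = f$ in \eqref{eq:casimir}, we obtain
\begin{equation}
	\label{eq:relative}
	H(f | \bar f) + \| \nabla_x (\phi - \bar\phi) \|_{L^2}^2 \leq C (\sigma + \delta).
\end{equation}

\subsection{Identification of the temperature}

Inequality \eqref{eq:relative} controls the error in the field only by $\sqrt{\delta}$, which is not enough for Gr\"onwall's lemma.
The Maxwell-Boltzmann relation improves this to a linear bound.

\begin{proposition}
	\label{prop:linear}
	For almost every $t$, if $(u,\theta)$ attains the minimum in \eqref{eq:remainder}, then
	\[
		|\theta - \bar\theta| + \| \rho - \bar\rho \|_{L^1} \leq C \omega,
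		\qquad\text{where}\quad
		\omega = \sigma + \delta + \sqrt{\cR}.
	\]
\end{proposition}

\begin{proof}
	Let $M = \cM[\phi,u,\theta]$ and $r = \int M\,dv$.
	Since $\phi \leq C$, $\int_x e^{\phi/\theta} \geq 1$ and $(u,\theta) \in \cK$, the functions $M$ and $r$ are bounded by $C$, and $\intxv |v|^4 M \leq C$.
	Moreover $n_M = n + r - \rho$, so that
	\begin{equation}
		\label{eq:densities}
		\| r - \rho \|_{L^1} \leq \cR \leq C\omega,
		\qquad
		\| n_M - \bar n \|_{L^1} \leq \delta + \cR \leq C\omega.
	\end{equation}

	\proofpart{I}{Energy and entropy of $M$.}
	Let us show that
	\begin{equation}
		\label{eq:semicontinuity}
		U(M) \leq U(f) + C \sqrt{\cR},
		\qquad
		H(M) \leq H(f) + C \sqrt{\cR}.
	\end{equation}
	We may suppose that $\tau = \sqrt{\cR}$ is positive.
	Let $g = \min(f,M)$ and $w = f - g$.
	Both $w$ and $M-g$ are nonnegative, with integral at most $\tau^2$.
	The first inequality follows from
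	\[
		\intxv |v|^2 (M - f) \leq \intxv |v|^2 (M-g) \leq \tau \left( \intxv |v|^4 M \right)^{1/2}.
	\]
	For the second, we start from $f \log f \geq g \log g + w \log w$.
	By convexity and the bound on $M$,
	\[
		g \log g \geq M \log M - (1 + \log M)(M-g) \geq M \log M - C (M-g).
	\]
	We also have $w \log w \geq - w y - e^{-y}$ for every real $y$.
	Choosing $y = \tau |v|^2 + 1/\tau$ gives
	\[
		\intxv w \log w \geq - C\tau - C \tau^{-3/2} e^{-1/\tau} \geq -C\tau,
	\]
	and \eqref{eq:semicontinuity} is proved.

	\proofpart{II}{A two-sided bound for the entropy.}
	From \eqref{eq:energy-excess}, \eqref{eq:entropy-excess} and \eqref{eq:semicontinuity}, we have
	\[
		U(M) - \bar U \leq C\omega
		\quad\text{and}\quad
		H(M) - H(\bar f) \leq C\omega.
	\]
	We now apply \eqref{eq:casimir} to $M$.
	Its left-hand side is nonnegative, so the first of these inequalities and \eqref{eq:densities} give $H(M) - H(\bar f) \geq -C\omega$.
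	In view of \eqref{eq:entropy-maxwellian}, we have shown that
	\begin{equation}
		\label{eq:two-sided}
		\left| S - \bar S - \frac32 \log \frac{\theta}{\bar\theta} \right| \leq C\omega,
		\qquad\text{where}\quad
		S = \int_x r \log r, \quad \bar S = \int_x \bar\rho \log \bar\rho.
	\end{equation}

	\proofpart{III}{Comparison of the two Maxwell-Boltzmann relations.}
	The functions $\phi - \theta \log r$ and $\bar\phi - \bar\theta \log \bar\rho$ are constant in $x$, and $r - \bar\rho$ has zero mean.
	Hence
	\begin{equation}
		\label{eq:symmetric}
		\int_x (r - \bar\rho)(\phi - \bar\phi)
		= (\theta - \bar\theta)(S - \bar S) + \theta \int_x \bar\rho \log \frac{\bar\rho}{r} + \bar\theta \int_x r \log \frac{r}{\bar\rho}.
	\end{equation}
	The last two integrals are nonnegative.
	Since $r$ and $\bar\rho$ are bounded probability densities, the last one is at least $C^{-1} \| r - \bar\rho \|_{L^2}^2$.
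	By \eqref{eq:two-sided},
	\[
		(\theta - \bar\theta)(S - \bar S) \geq C^{-1} |\theta - \bar\theta|^2 - C\omega |\theta - \bar\theta|.
	\]
	On the other hand, $\phi - \bar\phi = G * (n_M - \bar n) - G * (r - \bar\rho)$, and convolution with $G$ is a nonnegative operator on $L^2$.
	The left-hand side of \eqref{eq:symmetric} is therefore at most
	\[
		\| r - \bar\rho \|_{L^2} \| G \|_{L^2} \| n_M - \bar n \|_{L^1} \leq C\omega \| r - \bar\rho \|_{L^2}.
	\]
	Putting these estimates together,
	\[
		|\theta - \bar\theta|^2 + \| r - \bar\rho \|_{L^2}^2 \leq C\omega \big( |\theta - \bar\theta| + \| r - \bar\rho \|_{L^2} \big).
	\]
	Thus $|\theta - \bar\theta| + \| r - \bar\rho \|_{L^2} \leq C\omega$, and \eqref{eq:densities} finishes the proof.
\end{proof}

\subsection{Convergence of the ions}

We conclude with the weak-strong estimate in $L^1$ for the Vlasov equation, as in \cite{lafleche-saffirio}.
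The bounded function $Y = F - \bar F$ satisfies
\[
	\partial_t Y + v \cdot \nabla_x Y - \Div_v (Y \nabla_x \phi) = \nabla_x (\phi - \bar\phi) \cdot \nabla_v \bar F.
\]
We apply Theorem \ref{thm:dl} with smooth approximations of the absolute value, test against $\chi_R$, and let $R \to \infty$ by means of \eqref{eq:cutoff}.
Since $\nabla_v \bar F$ is bounded and compactly supported, and $\nabla G \in L^1$, we get
\[
	\delta(t) \leq \delta(0) + C \int_0^t \| \nabla_x (\phi - \bar\phi) \|_{L^1}
	\leq \delta(0) + C \int_0^t \big( \delta + \| \rho - \bar\rho \|_{L^1} \big).
\]
Recall that $\delta(0) \leq \sigma$.
Proposition \ref{prop:linear} and Gr\"onwall's lemma then give, restoring the index $k$,
\[
	\sup_{0 \leq t \leq T} \| F^k(t) - \bar F(t) \|_{L^1}
	\leq C \sigma_k + C \left( \int_0^T \cR^k\,dt \right)^{1/2}.
\]
The last term tends to zero by Theorem \ref{thm:mb}.
Together with \eqref{eq:relative}, this proves the estimate of Theorem \ref{thm:limit}.
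When $\sigma_k \to 0$, the convergence of $f^k$ in $L^\infty((0,T);L^1)$ follows from the Csisz\'ar-Kullback inequality $\| f^k - \bar f \|_{L^1}^2 \leq 2 H(f^k | \bar f)$. \qed

\end{document}
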